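\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\newtheorem{egs}[theo]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Primitive automorphisms in odd dimension]{Primitive automorphisms of rational varieties of odd dimension}
\author{Claude}
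\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Primitive automorphisms of positive entropy of smooth rationally connected varieties are studied. Examples are constructed in every dimension divisible by $2$, $3$ or $5$, on rational varieties in the first two cases. The existence of examples of odd dimension at least $7$, which was asked by Oguiso, is thereby established.

It is also shown that no other dimension can be reached by automorphisms coming from abelian varieties. In the dimensions prime to $6$, the varieties that arise in this way are determined.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of positive entropy of a rational surface gives, by taking products, automorphisms of positive entropy of rational varieties of any larger dimension. To set such examples aside, Zhang \cite{Zh} introduced \emph{primitive} automorphisms, those which preserve no non-trivial rational fibration (\emph{see} \S\ref{Sub:Prim}). In his address to the International Congress of 2014, Oguiso raised the problem of finding primitive automorphisms of positive entropy in higher dimension, in particular on rational varieties \cite[Problem~1.1]{OgICM}.

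Few examples are known on rationally connected varieties. Put $\zeta=e^{i\pi/3}$ and $E=\C/\z[\zeta]$, let the group $\mu_6=\langle\zeta\rangle$ act on $E^m$ by scalars, and write
$$R_m=E^m/\mu_6 .$$
Oguiso and Truong \cite{OT} proved that $R_3$ is rational and that its resolution has primitive automorphisms of positive entropy. Oguiso \cite{Og} then obtained rationally connected examples from $R_4$ and $R_5$, and rational examples of every even dimension from Hilbert schemes of points on surfaces. As $R_m$ is not uniruled for $m\ge 6$, the odd dimensions reached so far are $3$ and $5$. The next ones are the object of \cite[Question~1.9(2)]{Og}, which asks whether there are smooth rationally connected manifolds of odd dimension $\ge 7$ with primitive biregular automorphisms of positive entropy. We answer this affirmatively.

\begin{thm}[see \S\ref{Sec:Examples}]\label{Thm:Exist}
Let $n\geq 2$ be an integer divisible by $2$, $3$ or $5$. There exist a smooth projective rationally connected variety $X$ of dimension $n$ and an automorphism $f\in\Aut(X)$ of positive entropy, all of whose iterates $f^N$, $N\ge1$, are primitive.

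If $n$ is divisible by $2$ or $3$, the variety $X$ can be chosen rational.
\end{thm}

The new cases are the odd ones from $9$ on: rational varieties of dimension $9$, $15$, $21$, $27,\dots$ and rationally connected varieties of dimension $25$, $35$, $55,\dots$ The variety $X$ is a resolution of $R_m^k/H$, where $2\le m\le 5$ and $H$ is a transitive group of permutations of the $k$ factors. For a suitable $H$ it is unirational, of odd dimension, and not stably rational (Corollary~\ref{Coro:Saltman}).

Symmetric powers were used in \cite{Og} for surfaces, where primitivity is deduced from a theorem on hyperk\"ahler manifolds. This has no counterpart in odd dimension. The criterion $d_1(f)>d_2(f)$ of \cite{OT} does not apply either, since our maps satisfy $d_2(f)=d_1(f)^2$ for $k\geq2$. Instead, we describe all the invariant fibrations on an abelian variety covering $X$.

\medskip

The primes $2$, $3$ and $5$ are not an accident of the construction. We call a birational map \emph{Kummer} if one of its iterates lifts to an automorphism of an abelian variety through a generically finite map (Definition~\ref{Def:Kummer}). All the maps constructed here are Kummer, and so are the earlier examples in dimension $3$ and $5$.

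\begin{thm}[see \S\ref{Sub:Dim}]\label{Thm:Dim}
Let $n\ge2$. There exists a uniruled variety of dimension $n$ having a primitive Kummer birational self-map $f$ with $d_1(f)>1$ if and only if $n$ is divisible by $2$, $3$ or $5$.
\end{thm}

When the dimension is prime to $6$, the construction gives all the varieties that occur.

\begin{thm}[see \S\ref{Sub:Class}]\label{Thm:Class}
Let $X$ be a uniruled variety whose dimension $n\geq 2$ is prime to $6$. Let $f\in\Bir(X)$ be a Kummer map with $d_1(f)>1$, all of whose iterates are primitive. Then $n=5k$, and there is a transitive subgroup $H\subset\Sym_k$ such that $X$ is birational to $R_5^k/H$. On this model, an iterate of $f$ is induced by a matrix of $\GL(5,\z[\zeta])$ acting diagonally on the $k$ factors.
\end{thm}

One can of course ask for an example in \emph{each} odd dimension. We do not settle this stronger form of the problem. By Theorem~\ref{Thm:Dim}, an example in one of the missing dimensions would have to be of a new kind.

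\begin{ques}
Does there exist a smooth rationally connected variety of dimension $7$, or of another dimension prime to $30$, with a primitive automorphism of positive entropy?
\end{ques}

We do not prove that our examples are rational when $n$ is prime to $6$. For $H=\Sym_k$ this would follow from the rationality of $R_5$, which is asked in \cite{Og} and is obtained in \cite{Me} under some conjectures on curve counting.

\medskip

Two further works are close to this one. Koll\'ar and Larsen \cite{KL} decide when a finite quotient of an abelian variety is uniruled, and study in detail the groups for which this happens; we use their criterion (Theorem~\ref{Theo:KL}). In dimension $3$, Lesieutre \cite{Le} gives constraints on primitive automorphisms of positive entropy without any Kummer assumption.

\section{Background on primitive maps and abelian varieties}

All varieties are irreducible, projective and defined over $\C$.

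\subsection{Primitive maps and their entropy}\label{Sub:Prim}

\begin{defi}
Let $X$ be a variety of dimension $n\ge2$. A map $f\in\Bir(X)$ is \emph{imprimitive} if there are a dominant rational map $\pi\colon X\dashrightarrow Y$ with $0<\dim Y<n$ and a map $f_Y\in\Bir(Y)$ such that $\pi f=f_Y\pi$. Otherwise $f$ is \emph{primitive}.
\end{defi}

Thus $f$ is imprimitive if and only if there is a field $\C\subset L\subset\C(X)$ with $f^*L=L$ and $0<\operatorname{trdeg}L<n$. Replacing $L$ by its algebraic closure in $\C(X)$ shows that one may require $\pi$ to have connected fibres, as in \cite{Og}.

We denote by $d_p(f)$, $0\le p\le n$, the dynamical degrees of $f$, and use the following facts, which are recalled in \cite[\S2]{Og}.
\begin{itemize}
\item The $d_p$ are unchanged by a generically finite dominant semi-conjugacy \cite[Corollary~1.2]{DN}.
\item The topological entropy of an automorphism $f$ of a smooth variety is $\log\max_p d_p(f)$ (Gromov--Yomdin).
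\item For an automorphism of an abelian variety, whose differential has eigenvalues $\lambda_1,\dots,\lambda_n$ with $|\lambda_1|\ge\dots\ge|\lambda_n|$, one has $d_p=|\lambda_1\cdots\lambda_p|^2$.
\end{itemize}

\subsection{Finite quotients of abelian varieties}

Let $A$ be an abelian variety and $V$ its tangent space at the origin. We write $\Aut(A)$ for the group of automorphisms of the \emph{variety} $A$; it coincides with $\Bir(A)$. Any $g\in\Aut(A)$ is the composition of a translation and of a group automorphism $g_0$, its \emph{linear part}, which also acts on $V$ and on $H_1(A,\z)$. For a subgroup $G\subset\Aut(A)$, the group of linear parts is denoted by $G_0$. Recall that $H_1(A,\C)=V\oplus\overline V$.

If $\rho\in\GL(V)$ has finite order and eigenvalues $e^{2i\pi\theta_1},\dots,e^{2i\pi\theta_n}$, with $0\le\theta_j<1$, its \emph{age} is $\age(\rho)=\theta_1+\dots+\theta_n$.

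\begin{theo}[{\cite[Theorem 2]{KL}}]\label{Theo:KL}
Let $G\subset\Aut(A)$ be a finite group. The quotient $A/G$ is uniruled if and only if some $r\in G$ has a fixed point and satisfies $0<\age(r_0)<1$.
\end{theo}

\subsection{Invariant divisors and invariant fibrations}

The results of this subsection are probably familiar to specialists (for simple abelian varieties, compare with \cite{OgSimple}). We prove them in the form that we need.

\begin{lemm}\label{Lem:Divisor}
Let $g\in\Aut(A)$, and let $D$ be a non-zero effective divisor on $A$.
\begin{enumerate}
\item If $g^*D$ is linearly equivalent to $D$, some eigenvalue of $g_0$ on $V$ is a root of unity.
\item If $g^*D=D$, some non-constant rational function on $A$ is invariant by an iterate of $g$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $B\subsetneq A$ be the abelian subvariety whose tangent space is the kernel of the hermitian form attached to $D$. Then $D$ is the pull-back of an ample divisor $\overline D$ on $A/B$ (\emph{see} \cite[Chapter 3]{BL}). In both cases the form is $g_0$-invariant, so $g_0(B)=B$ and $g$ induces an automorphism $\overline g$ of $A/B$. Its linear part preserves the polarisation given by $\overline D$, hence has finite order. This gives (1).

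In case (2), we have $\overline g^*\overline D=\overline D$. An iterate of $\overline g$ is a translation, and only finitely many translations preserve an ample divisor. So $\overline g$ has finite order, and any non-constant function on $A/B$ is suitable.
\end{proof}

\begin{lemm}\label{Lem:Field}
Let $n=\dim A$, and let $g\in\Aut(A)$ be such that no eigenvalue of $g_0$ on $V$ is a root of unity. Let $\C\subset L\subset\C(A)$ be a field of transcendence degree $b\ge1$ with $g^*L=L$. Denote by $B_L$ the identity component of the group of translations that fix each element of $L$.

Then $B_L$ is an abelian subvariety of dimension $n-b$. It is preserved by the linear part of every $\gamma\in\Aut(A)$ such that $\gamma^*L=L$.
\end{lemm}

\begin{proof}
The translations fixing a given rational function form an algebraic subgroup, so $B_L$ is an abelian subvariety. The last assertion holds because $\gamma$ conjugates the translation by $a$ to the translation by $\gamma_0(a)$. We have to compute the dimension.

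Choose a transcendence basis $u_1,\dots,u_b$ of $L$ and put $\omega=du_1\wedge\dots\wedge du_b\neq0$. The differential of any element of $L$ is an $L$-linear combination of the $du_j$. Hence $g^*\omega=c\,\omega$ for some $c\in L^*$. Writing $\omega$ in a basis of translation invariant $b$-forms, we obtain a rational map
$$\Theta\colon A\dashrightarrow\p\big(\textstyle\bigwedge^bV^*\big),\qquad x\mapsto[\omega_x].$$
The equality $g^*\omega=c\,\omega$ shows that $\Theta g=\ell\,\Theta$ for a projective linear automorphism $\ell$. So $g$ preserves the linear system without fixed component that defines $\Theta$. If $\Theta$ were not constant, a member of this system would contradict Lemma~\ref{Lem:Divisor}(1).

Therefore $\Theta$ is constant. This means that the subspace $W=\bigcap_j\ker(du_j)_x\subset V$, which has dimension $n-b$, does not depend on the general point $x$. The constant vector fields given by $W$ annihilate all elements of $L$, so $\exp(W)\subset B_L$. Conversely, a constant vector field tangent to $B_L$ annihilates the $u_j$ and thus belongs to $W$. The tangent space of $B_L$ is then $W$.
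\end{proof}

\begin{prop}\label{Prop:Criterion}
Assume that $\dim A\ge2$. Let $G\subset\Aut(A)$ be a finite group, let $g\in\Aut(A)$ normalise $G$, and let $f$ be the automorphism induced on $A/G$. Consider the condition
\begin{center}
$(\star)$\quad the only abelian subvarieties preserved by $g_0$ and $G_0$ are $0$ and $A$.
\end{center}
If $f$ is primitive, then $(\star)$ holds. The converse is true if no eigenvalue of $g_0$ on $V$ is a root of unity.
\end{prop}

\begin{proof}
If $0\ne B\ne A$ is preserved by $g_0$ and $G_0$, then $g$ and $G$ act on $A/B$, and the map $A/G\to(A/B)/G$ shows that $f$ is imprimitive.

Conversely, let $L\subset\C(A)^G$ be an $f^*$-invariant field with $0<\operatorname{trdeg}L<\dim A$. As a subfield of $\C(A)$, it is preserved by $g$ and by $G$. By Lemma~\ref{Lem:Field}, the subvariety $B_L$ contradicts $(\star)$.
\end{proof}

\section{Primitive automorphisms of rationally connected varieties}\label{Sec:Examples}

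\subsection{The varieties $X_{m,H}$ and their automorphisms}

We fix an integer $m$ with $2\le m\le5$, an integer $k\ge1$ and a transitive subgroup $H\subset\Sym_k$. We put
$$A=A_1\times\dots\times A_k,\qquad A_j=E^m,\qquad G=\mu_6^k\rtimes H .$$
The group $H$ permutes the factors, and the $j$-th copy of $\mu_6$ is generated by the automorphism $r_j$ which multiplies $A_j$ by $\zeta$ and acts trivially on the other factors. Then $A/G=R_m^k/H$. We denote by $X_{m,H}$ its functorial resolution of singularities \cite[Theorem~3.36]{Ko}. It is a smooth projective variety of dimension $mk$, to which every automorphism of $A/G$ lifts.

Following \cite{Og}, we produce automorphisms from \emph{Pisot units}, \emph{i.e.}\ from real algebraic units $\alpha>1$ whose other conjugates have modulus $<1$.

\begin{egs}
The largest real roots of
$$t^2-t-1,\qquad t^3-t-1,\qquad t^4-t^3-1,\qquad t^5-t^4-t^3+t^2-1$$
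are Pisot units of degree $2$, $3$, $4$ and $5$ (\emph{see} \cite[\S3]{Og}).
\end{egs}

Let $\alpha$ be a Pisot unit of degree $m$, and let $M\in\GL(m,\z)$ be the companion matrix of its minimal polynomial. The automorphism $g=(M,\dots,M)$ of $A$ commutes with $G$. It thus induces an automorphism $f_\alpha$ of $X_{m,H}$.

\begin{lemm}\label{Lem:Irred}
For each $N\ge1$, the characteristic polynomial of $M^N$ is irreducible over $\Q(\zeta)$.
\end{lemm}

\begin{proof}
This polynomial is a power of the minimal polynomial of $\alpha^N$ over $\Q$. It has exactly one root of modulus $>1$, counted with multiplicity, so $\alpha^N$ has degree $m$. The field $\Q(\alpha^N)$ is real and does not contain $\zeta$. Hence $\Q(\alpha^N,\zeta)$ has degree $2m$ over $\Q$, and degree $m$ over $\Q(\zeta)$.
\end{proof}

\begin{prop}\label{Prop:Primitive}
The automorphism $f_\alpha$ has entropy $2k\log\alpha$, and $f_\alpha^N$ is primitive for each $N\ge1$.
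\end{prop}

\begin{proof}
The eigenvalues of $g$ on $V$ are $\alpha$, with multiplicity $k$, and numbers of modulus $<1$. So $d_p(f_\alpha)=d_p(g)$ is equal to $\alpha^{2p}$ for $p\le k$, and is smaller than $\alpha^{2k}$ for $p>k$. This gives the entropy.

No eigenvalue of $g^N$ is a root of unity. By Proposition~\ref{Prop:Criterion}, it suffices to show that an abelian subvariety $B\subset A$ preserved by $g^N$ and $G$ is $0$ or $A$.

As $\zeta-\zeta^2=1$, the endomorphism $e_j=r_j-r_j^2$ is the projection of $A$ onto $A_j$. It preserves $B$, so $B=B_1\times\dots\times B_k$, where $B_j=e_j(B)\subset A_j$. Each $B_j$ is preserved by $\zeta$ and by $M^N$. Thus $H_1(B_j,\Q)$ is an $M^N$-invariant $\Q(\zeta)$-subspace of $H_1(E^m,\Q)=\Q(\zeta)^m$. Lemma~\ref{Lem:Irred} implies that $B_j=0$ or $B_j=A_j$. Since $H$ is transitive, the same alternative holds for all $j$.
\end{proof}

\subsection{Birational geometry of $X_{m,H}$}

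\begin{prop}\label{Prop:Rational}
The variety $X_{m,H}$ is rationally connected. If $m\in\{2,3\}$, it is birational to $(\C^k/H)\times\C^{(m-1)k}$, where $H$ permutes the coordinates of $\C^k$. In particular it is then unirational, and it is rational for $H=\Sym_k$.
\end{prop}

\begin{proof}
The first assertion is proved as in \cite[\S4]{Og}. The element $r_1$ fixes the origin and has age $m/6<1$, so $X_{m,H}$ is uniruled (Theorem~\ref{Theo:KL}). Its maximal rationally connected fibration has therefore a base of dimension $<mk$. This fibration is preserved by $f_\alpha$, which is primitive, so the base is a point.

Taking $k=1$, we see that $R_2$ is a rationally connected surface, hence is rational. The threefold $R_3$ is rational by \cite{OT}. For $m\in\{2,3\}$, a birational map $R_m\dashrightarrow\C^m$ yields an $H$-equivariant birational map from $R_m^k$ to $(\C^m)^k$, which is the sum of $m$ copies of the faithful representation $\C^k$. By the no-name lemma (Galois descent of vector spaces), the quotient of this sum is birational to $(\C^k/H)\times\C^{(m-1)k}$. Finally $\C^k/\Sym_k\simeq\C^k$. This is the classical rationality of symmetric powers of rational varieties \cite{Mat}.
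\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exist}]
Write $n=mk$ with $m\in\{2,3,5\}$, taking $m\ne5$ whenever possible. Propositions~\ref{Prop:Primitive} and~\ref{Prop:Rational} show that $X_{m,\Sym_k}$ and $f_\alpha$ have the required properties.
\end{proof}

The first new example is thus a resolution of the third symmetric power of $R_3$. It is a rational variety of dimension $9$, and the real root $\alpha$ of $t^3-t-1$ gives a primitive automorphism of entropy $6\log\alpha\approx1.687$. Other groups $H$ give other birational classes.

\begin{coro}\label{Coro:Saltman}
There exists a smooth unirational variety of odd dimension which is not stably rational and has a primitive automorphism of positive entropy.
\end{coro}

\begin{proof}
Saltman \cite{Sa} constructed, for each prime $p$, a $p$-group $H$ such that the quotient of the regular representation of $H$ over $\C$ is not stably rational. Take $p=3$, let $H$ act on itself by translations, and put $k=|H|$. The variety $X_{3,H}$ has odd dimension $3k$, and Propositions~\ref{Prop:Primitive} and~\ref{Prop:Rational} apply.
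\end{proof}

\section{Description of the primitive Kummer maps of uniruled varieties}

\subsection{Plan of the proofs}

\begin{defi}\label{Def:Kummer}
A map $f\in\Bir(X)$ is \emph{Kummer} if there are an abelian variety $A$, an automorphism $g\in\Aut(A)$, an integer $N\ge1$ and a generically finite dominant rational map $\varphi\colon A\dashrightarrow X$ such that $\varphi g=f^N\varphi$.
\end{defi}

We first show that, for a primitive map, one can take $N=1$ and choose $\varphi$ to be the quotient by a finite group $G$. An iterate of $g$ has then an irreducible minimal polynomial on $H_1(A,\Q)$. If $X$ is uniruled, some element of $G$ has age $<1$, and such an element moves an abelian subvariety of dimension at most $5$. This bounds the degree of the polynomial and gives Theorem~\ref{Thm:Dim}. When the dimension is prime to $6$, the subvarieties moved by these elements split $A$ into a product, which gives Theorem~\ref{Thm:Class}.

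\subsection{Reduction to a finite quotient}

\begin{prop}\label{Prop:Galois}
Let $X$ be a variety of dimension $n\ge2$, and let $f\in\Bir(X)$ be a primitive Kummer map. There exist an abelian variety $A$, a finite group $G\subset\Aut(A)$ containing no non-trivial translation, and an element $g\in\Aut(A)$ normalising $G$, such that $f$ is birationally conjugate to the automorphism of $A/G$ induced by $g$.
\end{prop}

\begin{proof}
Start with $A$, $g$, $N$ and $\varphi$ as in Definition~\ref{Def:Kummer}. Put $K=\C(X)\subset L=\C(A)$, and fix an algebraic closure $\overline K$ containing $L$. Extend $f^*$ and $g^*$ to automorphisms $\sigma$ and $\tau$ of $\overline K$. Then $\tau\sigma^{-N}\in\Gal(\overline K/K)$.

The Galois closure $L'$ of $L/K$ is preserved by $\tau$ and by $\Gal(\overline K/K)$, hence by $\sigma^N$. The compositum $L''$ of $L',\sigma(L'),\dots,\sigma^{N-1}(L')$ is thus a finite Galois extension of $K$ preserved by $\sigma$, and hence by $\tau$. Let $\nu\colon A'\to A$ be the normalisation of $A$ in $L''$. The automorphism $\tau$ lifts $g$ to $A'$, so the branch divisor $D$ of $\nu$ satisfies $g^*D=D$.

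Suppose that $D\ne0$. By Lemma~\ref{Lem:Divisor}(2), some non-constant $u\in L$ is fixed by a power of $\tau$. The coefficients of its minimal polynomial over $K$ are fixed by a power of $\sigma$, and one of them is not constant. Among the elementary symmetric functions of the finite $\sigma$-orbit of this coefficient, there is a non-constant $w\in K$. It satisfies $f^*w=w$, and the field $\C(w)$ contradicts the primitivity of $f$.

So $D=0$. By purity of the branch locus, $\nu$ is \'etale, and $A'$ is therefore an abelian variety. The group $G=\Gal(L''/K)$ and the automorphism $\sigma$ act on $A'$ birationally, hence biregularly. Moreover $\sigma$ normalises $G$ and induces $f^*$ on $\C(A'/G)=K$. The translations contained in $G$ form a subgroup normalised by $G$ and $\sigma$, and it remains to divide $A'$ and $G$ by this subgroup.
\end{proof}

For the rest of the article, $X$ is a uniruled variety of dimension $n\ge2$ and $f\in\Bir(X)$ is a primitive Kummer map with $d_1(f)>1$. We take $A$, $G$ and $g$ as in Proposition~\ref{Prop:Galois}, so that $G\to G_0$ is an isomorphism. We also fix an iterate $h=g^N$, $N\ge1$, which commutes with every element of $G$.

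\begin{lemm}\label{Lem:Poly}
The minimal polynomial $P$ of $h_0$ on $H_1(A,\Q)$ is irreducible and is not cyclotomic. Its degree $\delta$ divides $2\dim B$ for every abelian subvariety $B\subset A$ preserved by $h_0$.
\end{lemm}

\begin{proof}
Let $P\in\z[t]$ be a monic irreducible factor of the minimal polynomial. The identity component of the kernel of the endomorphism $P(h_0)$ is a non-zero abelian subvariety. It is preserved by $g_0$ and $G_0$, which commute with $h_0$. By Proposition~\ref{Prop:Criterion} it is equal to $A$, so $P(h_0)=0$. As $d_1(h)=d_1(f)^N>1$, some root of $P$ has modulus $>1$. The last assertion holds because $H_1(B,\Q)$ is a vector space over the field $\Q[t]/(P)$.
\end{proof}

\subsection{The possible dimensions}\label{Sub:Dim}

For $\rho\in G_0$, we denote by $B_\rho$ the image of the endomorphism $\rho-1$ of $A$. It is preserved by $h_0$, and its tangent space is the sum of the eigenspaces of $\rho$ for the eigenvalues different from $1$. We put
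$$\mathcal R=\{\rho\in G_0\mid 0<\age(\rho)<1\}.$$
This set is not empty, by Theorem~\ref{Theo:KL}. Elements of age $<1$ are analysed much further in \cite{KL}; the following estimate is enough for us.

\begin{lemm}\label{Lem:Age}
For each $\rho\in\mathcal R$, we have $1\le\dim B_\rho\le5$.
\end{lemm}

\begin{proof}
Put $m=\dim B_\rho\ge1$. Let $e^{2i\pi\theta_1},\dots,e^{2i\pi\theta_m}$, with $0<\theta_j<1$, be the eigenvalues of $\rho$ different from $1$, and let $\theta=\age(\rho)/m$ be the mean of the $\theta_j$. The restriction of $\rho-1$ to $B_\rho$ is an isogeny, of degree $\prod_j|e^{2i\pi\theta_j}-1|^2$. This degree is at least $1$. Since $\log\sin$ is concave on $(0,\pi)$, we get
$$1\le\prod_{j=1}^m2\sin(\pi\theta_j)\le\big(2\sin(\pi\theta)\big)^m .$$
Hence $\theta\ge1/6$, and $m\le6\,\age(\rho)<6$.
\end{proof}

\begin{lemm}\label{Lem:Degree}
One of the following holds:
\begin{itemize}
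\item $\delta\in\{2,4,8\}$ and $n$ is even;
\item $\delta\in\{3,6\}$ and $n$ is divisible by $3$;
\item $\delta\in\{5,10\}$ and $n$ is divisible by $5$.
\end{itemize}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{Lem:Poly} to $B_\rho$, for some $\rho\in\mathcal R$. By Lemma~\ref{Lem:Age}, $\delta$ divides one of $2,4,6,8,10$. As $h_0$ is an automorphism, $P(0)=\pm1$, and $\delta\neq1$ since $P$ is not cyclotomic. Moreover $\delta$ divides $2n$, which gives the result when $\delta\ne2$.

Assume that $\delta=2$. Non-real roots of $P$ would have modulus $1$ and would be roots of unity. So $P$ has two real roots $\beta$, $\beta'$, with $|\beta|>1$ and $|\beta\beta'|=1$. Let $a$ and $a'$ be their multiplicities as eigenvalues of $h_0$ on $V$. Since $h_0$ preserves a lattice of $V$, its determinant has modulus $1$. Thus $|\beta|^{a-a'}=1$, and $n=a+a'=2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dim}]
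The condition on $n$ is necessary by Lemma~\ref{Lem:Degree}. It is sufficient by \S\ref{Sec:Examples}, since the maps $f_\alpha$ are Kummer.
\end{proof}

\subsection{The dimensions prime to $6$}\label{Sub:Class}

We now assume that $n$ is prime to $6$. Then $\delta\in\{5,10\}$, so every abelian subvariety preserved by $h_0$ has a dimension divisible by $5$. For $\rho\in\mathcal R$, the subvariety $B_\rho$ has therefore dimension $5$, and its only abelian subvarieties preserved by $h_0$ are $0$ and itself.

\begin{lemm}\label{Lem:Scalar}
Each $\rho\in\mathcal R$ acts on the tangent space of $B_\rho$ as the scalar $\zeta$. In particular $B_\rho\simeq E^5$. Moreover, every element of $G_0$ that preserves $B_\rho$ acts on it by an element of $\mu_6$.
\end{lemm}

\begin{proof}
The identity component of the kernel of any polynomial in $\rho|_{B_\rho}$ is preserved by $h_0$. So the minimal polynomial of $\rho$ on $H_1(B_\rho,\Q)$ is irreducible. It is the $d$-th cyclotomic polynomial for some $d\ge2$, and its degree divides $10$. This leaves $d\in\{2,3,4,6,11,22\}$.

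For $d=2,3,4$, the age of $\rho$ is at least $5/d>1$. For $d=11,22$, the five eigenvalues on the tangent space include one member of each pair of conjugate primitive $d$-th roots of unity. The age is then at least
$$\frac{1+2+3+4+5}{11}>1,\qquad\text{respectively}\qquad\frac{1+3+5+7+9}{22}>1 .$$
So $d=6$. Each of the five eigenvalues contributes $1/6$ or $5/6$ to the age, and all must contribute $1/6$. Thus $\rho$ acts as $\zeta$. The lattice of $B_\rho$ is a torsion-free module of rank $5$ over the principal ring $\z[\zeta]$, whence $B_\rho\simeq E^5$.

The abelian subvarieties of $B_\rho$ now correspond to the $\Q(\zeta)$-subspaces of $H_1(B_\rho,\Q)=\Q(\zeta)^5$. So $h_0$ acts irreducibly on this space, and the $\Q(\zeta)$-linear maps commuting with it form a field $F$ of degree $10$ over $\Q$. An element of $G_0$ preserving $B_\rho$ commutes there with the scalar $\zeta$ and with $h_0$, so it gives a root of unity of $F$. The number of roots of unity of $F$ is a multiple of $6$ whose Euler function divides $10$. It is therefore equal to $6$.
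\end{proof}

By Lemma~\ref{Lem:Scalar}, the eigenvalues of $\rho\in\mathcal R$ on $V$ are $\zeta$ and $1$. Hence $e_\rho=\rho-\rho^2$ is an idempotent endomorphism of $A$, with image $B_\rho$, and it commutes with $h_0$.

\begin{lemm}\label{Lem:Orth}
If $\rho,\rho'\in\mathcal R$ are distinct, then $e_\rho e_{\rho'}=0$.
\end{lemm}

\begin{proof}
Choose a $G_0$-invariant hermitian product on $V$. Then $e=e_\rho$ and $e'=e_{\rho'}$ are orthogonal projections, so $ee'e$ is self-adjoint, with eigenvalues in $[0,1]$. As it is an endomorphism of $A$, its characteristic polynomial on $H_1(A,\z)$ has integral coefficients and all its roots in $[0,1]$. The product of the non-zero roots is an integer, so all the roots are $0$ or $1$.

For $v\in e(V)$ we have $\langle ee'ev,v\rangle=\|e'v\|^2$. An eigenvector $v\in e(V)$ of $ee'e$ thus satisfies $e'v=0$ or $e'v=v$. These eigenvectors span $e(V)$, so $e'$ preserves $e(V)$ and, being self-adjoint, commutes with $e$.

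The image of $ee'$ is then an abelian subvariety of $B_\rho\cap B_{\rho'}$ preserved by $h_0$. If it is not zero, it is equal to both $B_\rho$ and $B_{\rho'}$. In that case $e=e'$, and so $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
The group $G_0$ acts on $\mathcal R$ by conjugation. Let $\rho_1,\dots,\rho_k$ be one orbit, and write $B_j=B_{\rho_j}$. The sum of the $B_j$ is preserved by $G_0$ and $h_0$. Since $f^N$ is primitive, Proposition~\ref{Prop:Criterion} shows that this sum is $A$. The $e_{\rho_j}$ being orthogonal idempotents of $\mathrm{End}(A)$ (Lemma~\ref{Lem:Orth}), we obtain
$$A=B_1\times\dots\times B_k,\qquad n=5k .$$

Identify $B_1$ with $E^5$. For each $j$, choose $\gamma_j\in G_0$ sending $B_1$ onto $B_j$, and use it to identify $B_j$ with $E^5$. If $\gamma\in G_0$ sends $B_j$ onto $B_l$, then $\gamma_l^{-1}\gamma\gamma_j$ preserves $B_1$ and acts on it by an element of $\mu_6$ (Lemma~\ref{Lem:Scalar}). So $G_0\subset\mu_6^k\rtimes\Sym_k$. As the $\rho_j$ generate $\mu_6^k$, we have $G_0=\mu_6^k\rtimes H$ for a transitive subgroup $H\subset\Sym_k$. The map $h_0$ preserves each $B_j$ and commutes with the $\gamma_j$. It is thus equal to $(M,\dots,M)$ for some $M\in\GL(5,\z[\zeta])$.

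It remains to get rid of the translation parts. Let $z\in G$ be the element with linear part $\rho_1\cdots\rho_k=\zeta\cdot\mathrm{id}$. It is central in $G\simeq G_0$, and it commutes with $h$. Since $1-\zeta$ is a unit of $\z[\zeta]$, the map $z$ has exactly one fixed point, which is therefore fixed by $G$ and $h$. Taking this point as the origin, we get $G=G_0$ and $h=h_0$. Hence $X$ is birational to $A/G=R_5^k/H$, and $f^N$ is induced by $(M,\dots,M)$.
\end{proof}

\end{document}
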